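\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\lm}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\one}{\langle1\rangle}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CT}{\mathrm{CT}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Pfaffian of $F_C$]{Pfaffian of Lauricella's hypergeometric system $F_C$ and frames with constant intersection matrix}
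\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lauricella's hypergeometric system, Pfaffian system, Twisted cohomology group, Intersection form}
\subjclass[2020]{33C65, 58A17, 11E39.}

\begin{document}

\begin{abstract}
We study the twisted cohomology bundle of Lauricella's system $\cF_C(a,b,c)$ in $m$ variables. For every $m$, we express its connection in terms of the intersection form on a Kummer covering, and we construct a global frame with constant intersection matrix. For odd $m$ this frame needs no covering. For even $m$ it exists on an explicit finite covering, and the degree of any such covering is divisible by $2^{m/2}$. For $m\ge3$, no frame on any covering has both a constant intersection matrix and a logarithmic connection matrix. These results answer a question of Goto, Kaneko and Matsumoto, who found a frame with both properties for $m=2$.
\end{abstract}
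\maketitle

\section{Introduction}
Lauricella's hypergeometric system $\cF_C(a,b,c)$ in $m\ge2$ variables has rank $2^m$. The complement of its singular locus is
$$X=\{x\in\C^m\mid x_1\cdots x_mR(x)\ne0\},\quad
R(x)=\prod_{\ep\in\{\pm1\}^m}\Big(1+\sum_{k=1}^m\ep_k\sqrt{x_k}\Big).$$
The twisted cohomology groups of the integrals (\ref{eq:int}) form a vector bundle $H$ on $X$ with a connection. There is an intersection form $\cI_c$ between $H$ and the bundle $H^\vee$ with opposite exponents, and a natural map $\f\mapsto\f^\vee$ from $H$ to $H^\vee$.

For $m=2$, Goto, Kaneko and Matsumoto \cite{GKM} find a frame $(\f_i)$ on a double covering of $X$ such that
\begin{equation}\label{eq:flat}
d\,\cI_c(\f_i,\f_j^\vee)=0\qquad(1\le i,j\le2^m).
\end{equation}
Its connection matrix is logarithmic, and their main theorem expresses the connection in terms of $\cI_c$. For general $m$, they ask for a covering on which the connection has a simple expression, and for a covering and a frame satisfying (\ref{eq:flat}).

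In this paper, we settle both problems for every $m$, and we show that one frame can solve both only for $m=2$.
\begin{enumerate}
\item On the covering $z_k^2=x_k$, we give explicit frames of $H$ and $H^\vee$ whose intersection matrix is constant and diagonal. Theorem \ref{th:exp} expresses the connection by logarithmic $1$-forms and $\cI_c$. The second frame is not the image of the first under $\vee$.
\item A global frame satisfying (\ref{eq:flat}) exists on $X$ itself for odd $m$, and on an explicit finite unramified covering for even $m$ (Theorem \ref{th:const}).
\item For even $m$, a variety \'etale over $X$ has such a frame on a dense open set if and only if an explicit quadratic form, independent of the parameters, is hyperbolic over its function field. Its degree is then divisible by $2^{m/2}$ (Theorem \ref{th:degree}). In particular, a double covering fails for even $m\ge4$.
\item For $m\ge3$, no frame satisfying (\ref{eq:flat}) has a logarithmic connection matrix, even if we allow ramified coverings and apparent singularities independent of the parameters (Theorem \ref{th:nogo}).
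\end{enumerate}
We do not determine the least possible degree in (3) for even $m\ge4$.

A Pfaffian system for $m=2$ goes back to Kato \cite{Kat}, and the systems $\cF_A$ and $\cF_D$ are treated by Matsumoto \cite{M1,M2}. For $\cF_C$, Goto evaluates some intersection numbers in \cite{G1} and the monodromy in \cite{G2}. Chen and Feng \cite{CF} obtain a logarithmic system for integrals of products of Hankel functions. The matrix in Theorem \ref{th:Pfaff} is essentially theirs; what we add in (1) is its realization by twisted cocycles and its relation to $\cI_c$. For the closely related banana $D$-module, \cite{BFGMT} gives an obstruction to a logarithmic form coming from the singular locus, and a logarithmic form in the equal-mass case. Constant intersection matrices for Feynman integrals are obtained in \cite{DPSS,BGPWWX} from $\ep$-factorized bases, which in general involve transcendental functions. Our frames are algebraic.

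Section \ref{sec:coh} uses three known ideas: the Cayley trick \cite{GKZ}, the expression of an intersection form on a curve by residues \cite{CM,FSY}, and the determination of $\cI_c$ from its differential equation \cite{MT}.

\section{Lauricella's hypergeometric function $F_C$}
Put $(a,n)=\Gamma(a+n)/\Gamma(a)$ for $n\in\Z$. The series
$$F_C(a,b,c;x)=\sum_{n_1,\dots,n_m\ge0}
\frac{(a,\sum n_k)(b,\sum n_k)}{\prod(c_k,n_k)\,n_k!}\,x_1^{n_1}\cdots x_m^{n_m}$$
is annihilated by the operators $\pa_k(x_k\pa_k+c_k-1)-(\vartheta+a)(\vartheta+b)$, where $\pa_k=\pa/\pa x_k$ and $\vartheta=\sum x_k\pa_k$. They generate $\cF_C(a,b,c)$. We set
$$\al_0=a-b,\quad\al_k=1-c_k\ \ (1\le k\le m),\quad A=b+\al_0+\dots+\al_m,$$
$$t_0=-1,\quad x_0=1,\quad v=\sum_{k=0}^mt_k,\quad w=\sum_{k=0}^m\frac{x_k}{t_k}.$$
Solutions are given by integrals over twisted cycles \cite{G1}:
\begin{equation}\label{eq:int}
\int u\,\frac{dt}t,\qquad u=t_1^{\al_1}\cdots t_m^{\al_m}v^{-A}w^{-b},\quad
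\frac{dt}t=\frac{dt_1\wedge\dots\wedge dt_m}{t_1\cdots t_m}.
\end{equation}
For $m=2$, this is the integrand of \cite{GKM} up to a constant, with $s_k=1/t_k$. For $J\subset\{0,\dots,m\}$, we write $\al_J=\sum_{k\in J}\al_k$. For all other symbols, the subscript $J$ denotes a product over $k\in J$, or simply an index.

\section{Twisted cohomology group}\label{sec:coh}
As in \cite{GKM}, the parameters $\lm=(b,\al_0,\dots,\al_m)$ are indeterminates, and we work over $K=\C(\lm)$. Let $\vee$ be the involution $\lm\mapsto-\lm$ of $K$. In what follows, $Y$ is a connected affine complex variety with an \'etale map to $X$, and $\cO(Y)=K\otimes\C[Y]$.

Let $H$ be the $\cO(X)$-module of regular $m$-forms in $t$ on $\{x\in X,\ t_1\cdots t_mvw\ne0\}$, modulo the image of $\na=d_t+d_t\log u\,\wedge$. It has the connection $\na_X=d_x+d_x\log u\,\wedge$. Replacing $u$ by $1/u$, we get $H^\vee$ and $\na_X^\vee$. Applying $\vee$ to coefficients gives the natural map $H\to H^\vee$. A \emph{frame on $Y$} is a basis of $H\otimes_{\cO(X)}\cO(Y)$.

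For complex values of $\lm$, the intersection form is $\cI_c(\f,\f')=\int\jmath(\f)\wedge\f'$, where $\jmath(\f)$ is a representative of $\f$ with compact support. It is the Poincar\'e duality pairing, and we orient the fibers as in \cite{G1}.

\begin{fact}[{\cite[\S5]{G1}, \cite{G2}, \cite{GM}}]\label{fact}
Let $\lm$ take very general complex values.
\begin{itemize}
\item[(i)] The twisted cohomology groups form a flat bundle of rank $2^m$ on $X$ with irreducible monodromy. The form $\cI_c$ is perfect and horizontal, that is, $d\,\cI_c(\f,\f')=\cI_c(\na_X\f,\f')+\cI_c(\f,\na_X^\vee\f')$.
\item[(ii)] For $\f_0=-v^{-1}dt/t$, we have
$$\cI_c(\f_0,\f_0)=(2\pi\sqrt{-1})^m\Big(\frac1{A-\al_0}-\frac1A\Big)\mathsf s,\quad
\mathsf s=\sum_{p\in\mathfrak S_m}\prod_{r=1}^{m-1}\frac1{b+\al_{p(1)}+\dots+\al_{p(r)}}.$$
\end{itemize}
\end{fact}
The parameter $a$ in \cite[\S5]{G1} is our $a+1$.

We describe $H$ by a single differential operator. The algebra
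$$M=\cO(X)[T^{\pm1},\theta_0,\dots,\theta_m]/(\theta_k^2-\al_k\theta_k-x_kT)_{0\le k\le m}$$
is free over $\cO(X)[T^{\pm1}]$ with basis $\theta_J$. We let $\pa_T$ and $d_x$ act on the coefficients in this basis, and set
$$\Theta=\theta_0+\dots+\theta_m,\quad D=T\pa_T+b+\Theta,\quad
\na_X=d_x+\sum_{k=1}^m\theta_k\frac{dx_k}{x_k}.$$

\begin{lemma}\label{lem:model}
The operators $D$ and $\na_X$ commute, and the $\cO(X)$-linear map
$$\Phi(T^i\theta_J)=(-1)^{|J|}\frac{(A,i)(b,i+|J|)}{v^iw^{i+|J|}}\frac{x_J}{t_J}\frac{dt}t$$
induces an isomorphism $M/DM\to H$ of modules with connection.
\end{lemma}
\begin{proof}
Let $\cS=\cO(X)[T^{\pm1},P_0^{\pm1},\dots,P_m^{\pm1}]$ and $Q_k=x_kT/P_k$. Give $P_k$ and $T$ the bidegrees $(1,0)$ and $(1,1)$. The substitution $P_k=t_k/v$, $T=1/(vw)$ identifies the ring of regular functions on $\{t_1\cdots t_mvw\ne0\}$ with $\cS/(1-\sum P_k,1-\sum Q_k)$. For $f$ of bidegree $(i,j)$, put $\Phi(f)=(A,i)(b,j)f\,dt/t$. Then $\Phi$ maps $\cS$ onto the module of $m$-forms. Its kernel is the sum of the images of the operators
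$$\delta_Pf=\Big(A+i-\sum P_k\Big)f,\qquad\delta_Qf=\Big(b+j-\sum Q_k\Big)f.$$
Put $\delta_k=P_k\pa/\pa P_k+\al_k-P_k+Q_k$. For $k\ge1$, the operators $t_k\pa_{t_k}+t_k\pa_{t_k}\log u$ and $x_k\pa_k+x_k\pa_k\log u$ correspond under $\Phi$ to $\delta_k$ and $x_k\pa_k-Q_k$. These operators on $\cS$ commute with each other and with $\delta_0$ and $\delta_Q$. Since $\delta_0+\dots+\delta_m=\delta_P-\delta_Q$, we get
$$H=\cS/(\delta_0\cS+\dots+\delta_m\cS+\delta_Q\cS).$$

We have $\delta_kP_k^r=(r+\al_k)P_k^r-P_k^{r+1}+x_kTP_k^{r-1}$, and the two extreme coefficients are units. Hence the cokernel of $\delta_k$ in the single variable $P_k$ has the basis $1,Q_k$. In it,
\begin{equation}\label{eq:PQ}
P_k\equiv Q_k+\al_k,\qquad Q_k-Q_k^2\equiv\al_kQ_k-x_kT.
\end{equation}
Taking the tensor product over $k$, we identify $\cS/\sum\delta_k\cS$ with $M$ by $(-1)^{|J|}Q_J\leftrightarrow\theta_J$. By (\ref{eq:PQ}), the operator $\delta_Q=T\pa_T+b-\sum Q_k$ becomes $D$, and $x_k\pa_k-Q_k$ becomes $x_k\pa_k+\theta_k$.
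\end{proof}

From now on we identify $H$ with $M/DM$. Put $\deg\theta_k=1$ and $\deg T=2$. Let $M^+$ be the $\cO(X)$-span of the $T^i\theta_J$ with $i\ge0$, and let $M_j$ be the span of those of degree at most $j$. The graded algebra $\bar M$ associated with $M$ has the relations $\theta_k^2=x_kT$.

The operator $D$ is invertible on the completion of $M$ at $T=0$. Indeed, it acts on $T^iM^+/T^{i+1}M^+$ by a triangular matrix with diagonal entries $i+b+\al_J$. It is also invertible on the completion at $T=\infty$. Indeed, its leading part is $\Theta$, which is a unit of $\bar M$ because
$$\prod_\ep(\theta_0+\ep_1\theta_1+\dots+\ep_m\theta_m)=T^{2^{m-1}}R(x).$$
We denote the two inverses by $D_0^{-1}$ and $D_\infty^{-1}$.

Let $*$ be the ring involution of $M$ which extends $\vee$, fixes $x$ and $T$, and sends $\theta_k$ to $-\theta_k$. Let $\tau(f)$ be the coefficient of $\theta_0\cdots\theta_m$ in $f$, and let $\CT$ denote the constant term in $T$. We define
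$$h(f,g)=\CT\,\tau(g^*D_0^{-1}f)-\CT\,\tau(g^*D_\infty^{-1}f).$$

\begin{lemma}\label{lem:h}
The form $h$ is a horizontal sesquilinear form on $H$, and $h(g,f)=(-1)^mh(f,g)^\vee$. For $f\in M_i$ and $g\in M_j$,
\begin{equation}\label{eq:h}
h(f,g)=\tau\Big(\frac{f_0g_0^*}{b+\Theta}\Big)-
\begin{cases}0&(i+j\le m+1),\\ \tau(\bar f\bar g^*/\Theta)&(i+j=m+2).\end{cases}
\end{equation}
Here $f_0,g_0$ are the classes in $M^+/TM^+$, and $\bar f,\bar g\in\bar M$ are the parts of degrees $i,j$.
\end{lemma}
\begin{proof}
The values $\tau(\theta_I\theta_J^*)$ are independent of $x$ and $T$. Since $b^*=-b$ and $\theta_k^*=-\theta_k$, we have in either completion
$$T\pa_T\,\tau(fg^*)=\tau((Df)g^*)+\tau(f(Dg)^*),$$
and the same identity with $d_x,\na_X$ in place of $T\pa_T,D$. Thus $h$ is horizontal, and $\CT\,\tau(g^*D_p^{-1}f)=-\CT\,\tau(f(D_p^{-1}g)^*)$ for $p=0,\infty$. Together with $\tau(f^*)=(-1)^{m+1}\tau(f)^\vee$, this gives the symmetry. If $f\in DM$, the two terms of $h(f,g)$ cancel, so $h$ is defined on $H$. Finally, $D_0^{-1}f\equiv f_0/(b+\Theta)$ modulo $T$, and $D_\infty^{-1}f$ has degree at most $i-1$, with leading part $\bar f/\Theta$. Since $\tau$ lowers degrees by $m+1$, we obtain (\ref{eq:h}).
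\end{proof}

\begin{proposition}\label{prop:int}
We have $\cI_c(f,g^\vee)=\kappa\,h(f,g)$, where
$$\kappa=(-1)^{m+1}(2\pi\sqrt{-1})^mAb.$$
\end{proposition}
\begin{proof}
By Fact \ref{fact}(i) and Schur's lemma, $h$ is a constant multiple of $\cI_c$ for each very general $\lm$. Take $f=g=\al_0-\theta_0$. By (\ref{eq:PQ}), its class is $\Phi(P_0)=A\f_0$. On $M^+/TM^+$, the functional $\tau$ is the iterated divided difference at $\theta_k=0,\al_k$. Hence (\ref{eq:h}) shows that $h(f,f)$ is $\al_0$ times the divided difference of $1/(b+\theta_1+\dots+\theta_m)$ in $\theta_1,\dots,\theta_m$. By induction on $m$, this divided difference is $(-1)^m\mathsf s/(b(A-\al_0))$. Comparison with $\cI_c(f,f^\vee)=-A^2\cI_c(\f_0,\f_0)$ gives $\kappa$.
\end{proof}

\section{Pfaffian system of $\cF_C(a,b,c)$}
Let $Z$ be the covering of $X$ defined by $z_k^2=x_k$, and put $z_0=1$. For $\ep=(\ep_0,\dots,\ep_m)\in\{\pm1\}^{m+1}$ with $\ep_0=1$, put $\ell_\ep=\sum_k\ep_kz_k$. Then $Z$ is the complement of the hyperplanes $z_k=0$ and $\ell_\ep=0$.

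For $j\in\Z$, let $\V^j$ be the vector space with basis $e_J$, where $J\subset\{0,\dots,m\}$ and $|J|\equiv j\bmod2$. We define linear maps $\psi^j$ by
$$\psi^j(e_J)=T^{(j-|J|)/2}\theta_J/z_J\in M\otimes\cO(Z).$$
Let $\Pi_k$ be the projection onto the span of the $e_J$ with $k\in J$. Let $\iota_k:\V^j\to\V^{j+1}$ add $k$ to $J$ or remove it from $J$. We set
$$\gamma_k=2\al_k-1,\qquad\Delta_j=2b+j+\sum_{k=0}^m\gamma_k\Pi_k,\qquad L=\sum_{k=0}^mz_k\iota_k.$$
The vectors $\xi_\ep=\sum_J\ep_Je_J$ form a basis of $\V^j$, and $L$ maps $\xi_\ep\in\V^j$ to $\ell_\ep\xi_\ep\in\V^{j+1}$. The projection onto $\xi_\ep$ in this basis is $\pi_\ep:e_J\mapsto2^{-m}\ep_J\xi_\ep$.

\begin{theorem}\label{th:Pfaff}
For every $j$, the classes of the $\psi^j(e_J)$ form a frame on $Z$. For a constant vector $e$, we have $\na_X\psi^j(e)=\psi^j(\Xi_je)$ in cohomology, where
$$\Xi_j=\sum_{k=1}^m\gamma_k\Pi_k\frac{dz_k}{z_k}-\sum_\ep\Delta_j\pi_\ep\frac{d\ell_\ep}{\ell_\ep}.$$
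In particular, $d\Xi_j=\Xi_j\wedge\Xi_j=0$.
\end{theorem}
\begin{proof}
The relations of $M$ give $\theta_k\psi^j(e)=\al_k\psi^j(\Pi_ke)+z_k\psi^{j+1}(\iota_ke)$. Therefore
\begin{align}
D\psi^j(e)&=\tfrac12\psi^j(\Delta_je)+\psi^{j+1}(Le),\label{eq:D}\\
\na_X\psi^j(e)&=\sum_{k=1}^m\psi^j(\gamma_k\Pi_ke)\frac{dz_k}{z_k}+2\psi^{j+1}((dL)e).\notag
\end{align}
The module $M\otimes\cO(Z)$ is the direct sum of the images of the $\psi^j$, and both $\Delta_j$ and $L$ are invertible. By (\ref{eq:D}), the image of each $\psi^j$ is thus a complement of the image of $D$. Moreover, $2\psi^{j+1}((dL)e)\equiv-\psi^j(\Delta_jL^{-1}(dL)e)$, and $L^{-1}dL=\sum\pi_\ep\,d\ell_\ep/\ell_\ep$.
\end{proof}

\section{Connection matrix in terms of intersection form}
For $|J|=2r$, we put $f_J=(v/w)^rz_J/t_J$ and
$$\psi_J=\psi^0(e_J),\qquad\chi_J=z_JT^r\prod_{k\notin J}(\al_k-\theta_k),\qquad\psi_J'=\chi_J^\vee.$$
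By Lemma \ref{lem:model} and (\ref{eq:PQ}), the first two classes are represented by the forms
$$\psi_J=(A,-r)(b,r)f_J\frac{dt}t,\qquad
\chi_J=-(A,m+1-r)(b,r)f_J\frac{dt_1\wedge\dots\wedge dt_m}{v^{m+1}}.$$
Let $\sigma_J=2b+\sum_{k\in J}\gamma_k$ be the eigenvalue of $\Delta_0$ on $e_J$.

\begin{lemma}\label{lem:dual}
We have $\cI_c(\psi_I,\psi_J')=0$ for $I\ne J$, and $\cI_c(\psi_J,\psi_J')=2\kappa/\sigma_J$. In particular, $h$ is a perfect form on the projective $\cO(X)$-module $H$.
\end{lemma}
\begin{proof}
Since $\theta_k(\theta_k-\al_k)=x_kT$, the value $\tau(\psi^j(e_I)\chi_J^*)$ is $T^{j/2}$ for $I=J$ and zero otherwise. By (\ref{eq:D}), $D_0^{-1}\psi_I$ is $2\psi_I/\sigma_I$ plus terms in the images of the $\psi^j$ with $j>0$. The series $D_\infty^{-1}\psi_I$ involves only $j<0$. Now apply Proposition \ref{prop:int}. The last assertion descends from $Z$ to $X$.
\end{proof}

We set
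$$\psi_\ep=\sum_J\ep_J\sigma_J\psi_J,\quad\psi_\ep'=\sum_J\ep_J\sigma_J\psi_J',\quad
\mu=\sum_{k=1}^mc_k-a-b-\frac{m-1}2.$$

\begin{theorem}\label{th:exp}
For every $K$-linear combination $\f$ of the $\psi_J$,
\begin{align*}
\na_X\f={}&\sum_{k=1}^m\frac{dz_k}{z_k}\wedge(1-2c_k)\sum_{J\ni k}\frac{\cI_c(\f,\psi_J')}{\cI_c(\psi_J,\psi_J')}\psi_J\\
&+\sum_\ep\frac{d\ell_\ep}{\ell_\ep}\wedge\mu\,\frac{\cI_c(\f,\psi_\ep')}{\cI_c(\psi_\ep,\psi_\ep')}\psi_\ep.
\end{align*}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:dual}, the sum over $J\ni k$ represents $\Pi_k$. Since $\sum_J\sigma_J=-2^m\mu$, we also have $\cI_c(\psi_J,\psi_\ep')=2\kappa\ep_J$ and $\cI_c(\psi_\ep,\psi_\ep')=-2^{m+1}\kappa\mu$. So the coefficient of $d\ell_\ep/\ell_\ep$ sends $\psi_J$ to $-2^{-m}\ep_J\psi_\ep$, and it represents $-\Delta_0\pi_\ep$. Apply Theorem \ref{th:Pfaff}.
\end{proof}

\section{Frames with constant intersection matrix}
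By Proposition \ref{prop:int}, the condition (\ref{eq:flat}) says that the Gram matrix of $h$ has entries in $K$. We call a module with a form \emph{constant} if it has a basis with this property. We write $\one^r$ for a module with an orthonormal basis of $r$ elements. Since $\sqrt{-1}\in\C$, a symmetric or hermitian hyperbolic plane is $\one^2$.

We use a standard reduction. Let $N$ be an isotropic direct summand with basis $(\nu_i)$ in a projective module with a perfect $\pm$-hermitian form $h$. Choose $\nu_i'$ dual to the $\nu_i$, and replace $\nu_i'$ by $\nu_i'-\frac12\sum_jh(\nu_i',\nu_j')\nu_j$. Then the pairs $\nu_i,\nu_i'$ span orthogonal hyperbolic planes, whose orthogonal complement is isometric to $N^\perp/N$.

Let $F_j$ and $N_j$ be the images of $M_j$ and $TM_{j-2}$ in $H$. Let $\Gr_j$ be the part of degree $j$ of $\bar M^+/\Theta\bar M^+$, where $\bar M^+$ is the graded algebra of $M^+$. Let $\Lambda_j$ be the span of the $\theta_J$ with $|J|\le j$ in $K[\theta]/(\theta_k^2-\al_k\theta_k)$. We set
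$$n=\lceil m/2\rceil,\qquad r_j=\sum_{i\le j}\binom mi.$$
The \emph{raising map} $\theta_J\mapsto\sum_{k\notin J}\theta_{J\cup\{k\}}$ from level $|J|=i$ to level $i+1$ is injective for $2i\le m$, and bijective for $2i=m$; see \cite{Kan}.

\begin{lemma}\label{lem:filt}
\begin{itemize}
\item[(i)] $F_j$ and $N_j$ are direct summands of $H$ of ranks $r_j$ and $r_{j-2}$, and $N_j/N_{j-1}\cong\Gr_{j-2}$.
\item[(ii)] $F_j/N_j=\cO(X)\otimes\Lambda_j/(b+\Theta)\Lambda_{j-1}$.
\item[(iii)] $N_j^\perp=F_{m+1-j}$.
\item[(iv)] $N_n$ is free.
\end{itemize}
\end{lemma}
\begin{proof}
The operator $D$ is bijective on $M/M^+$ and on $M/TM^+$. Hence $H=M^+/DM^+=TM^+/D(TM^+)$. Since $\Theta$ is a unit of $\bar M$, it is injective on $\bar M^+$ modulo every maximal ideal of $\cO(X)$. It follows that $F_j=M_j/DM_{j-1}$, that $F_j/F_{j-1}=\Gr_j$ and $N_j/N_{j-1}=T\,\Gr_{j-2}$, and that $\Gr_j$ is projective. The generating function of its ranks is $(1-s)(1+s)^{m+1}/(1-s^2)=(1+s)^m$. This proves (i) and (ii).

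By (\ref{eq:h}), $N_j$ is orthogonal to $F_{m+1-j}$. Their ranks add up to $2^m$, which proves (iii).

With respect to powers of $T$, multiplication by $\Theta$ is block triangular, with raising maps on the diagonal. For $j\le n$, a basis of $\Gr_j$ is therefore given by $T^i$ times a basis of a complement of the image of the raising map in level $j-2i$, for $i\ge0$. This proves (iv).
\end{proof}

For even $m=2n$, we introduce a quadratic module which does not involve $\lm$. Put
$$\cA=\C[X][\theta_1,\dots,\theta_m]/(\theta_k^2-x_k),\quad\Theta'=\theta_1+\dots+\theta_m,\quad q=1-\Theta'^2.$$
The element $q$ is a unit. Let $\tau'$ be the coefficient of $\theta_1\cdots\theta_m$. Note that $\tau'(\theta_I\theta_J)$ is $1$ if $I$ and $J$ are complementary in $\{1,\dots,m\}$, and zero otherwise. Let $\cA_i$ be the span of the $\theta_J$ with $|J|\le i$ and $|J|\equiv i\bmod2$. Let $\cW$ be the span of all $\theta_J$ with $|J|\equiv n-1\bmod 2$, equipped with the perfect symmetric form
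$$\beta(f,g)=\tau'(fg/q).$$
It has rank $2^{m-1}$, and
\begin{equation}\label{eq:perp}
(q\cA_{n-1})^\perp=\cA_{n-1},\qquad(q\cA_{n-3})^\perp=\cA_{n+1}.
\end{equation}
Thus $\beta$ induces a form on $\cQ=\cA_{n-1}/q\cA_{n-3}$.

\begin{proposition}\label{prop:dec}
The module $F_n/N_n$ is constant. The module $H$ is the orthogonal sum of $r_{n-2}$ hyperbolic planes and of
$$F_n/N_n\quad(m\text{ odd}),\qquad F_n/N_n\perp(\cQ\otimes K)\quad(m\text{ even}).$$
\end{proposition}
\begin{proof}
Since $2n\le m+1$, the form on $F_n/N_n$ is the first term of (\ref{eq:h}), which is independent of $x$ on $\Lambda_n$. Apply the reduction above to $N_n$. For odd $m$, we have $N_n^\perp=F_n$, and the proof is complete.

For even $m$, we have $N_n^\perp=F_{n+1}$. The raising map is bijective on level $n$, so Lemma \ref{lem:filt}(ii) gives $F_{n+1}=F_n+N_{n+1}$. The two terms are orthogonal by Lemma \ref{lem:filt}(iii). Comparing ranks, we get
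$$F_{n+1}/N_n=F_n/N_n\perp N_{n+1}/N_n.$$
By (\ref{eq:h}), the form on $N_{n+1}/N_n\cong\Gr_{n-1}$ is the hermitian extension of $(-1)^n\tau(fg/\Theta)|_{T=1}$. Put $T=1$ and eliminate $\theta_0\equiv-\Theta'$. This identifies $\Gr_{n-1}$ with $\cQ\otimes K$. Since $1/\Theta=(\theta_0-\Theta')/q$, we have $\tau(fg/\Theta)=\beta(f,g)$ for $f,g\in\cA_{n-1}$. The sign is removed by scaling with $\sqrt{-1}$.
\end{proof}

In particular, the form on $\cQ$ is perfect, and $\cQ$ has rank $\binom m{n-1}$. Let $\cC\subset\cW$ be the span of the $q\theta_J$ with $|J|=n-1$. For these elements, $\beta(q\theta_I,q\theta_J)$ is $-2$ if $I\cap J=\emptyset$, and zero otherwise. By (\ref{eq:perp}), $\cC$ maps isomorphically onto the orthogonal complement of $\cQ$ in $\cA_{n+1}/q\cA_{n-3}$. So $\cC$ has a non-singular Gram matrix with complex entries. The reduction along $q\cA_{n-3}$ then gives
\begin{equation}\label{eq:W}
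\cW=\cC\perp\cC^\perp,\qquad\cC^\perp\cong\cQ\perp(\text{hyperbolic planes}).
\end{equation}

Over $Z$, we can diagonalize $\cW$. Let $\eta$ run over the vectors in $\{\pm1\}^m$ with $\eta_m=1$, and let $f(\eta)$ be the value of $f$ at $\theta_k=\eta_kz_k$. These values are coordinates on $\cW\otimes\C[Z]$, and
\begin{equation}\label{eq:diag}
\beta(qf,qg)=\sum_\eta\omega_\eta f(\eta)g(\eta),\qquad
\omega_\eta=\frac{\ell_{(1,\eta)}\ell_{(1,-\eta)}}{2^{m-1}\prod_k\eta_kz_k}.
\end{equation}
Let $\widetilde Z$ be the finite unramified covering of $Z$ obtained by adjoining square roots of all the $z_k$ and $\ell_\ep$.

\begin{lemma}\label{lem:triv}
Let $m=2n\ge4$. Over $\C[\widetilde Z]$, the module $\cQ\perp\one^{2r_{n-2}}$ has an orthonormal basis.
\end{lemma}
\begin{proof}
Let $\cC''$ be the span of the $q\theta_J$ with $J\subset\{3,\dots,m\}$ and $|J|\equiv n-1\bmod2$. Let $\cC'\subset\cC\cap\cC''$ be the span of those with $|J|=n-1$. For these elements, $\beta(q\theta_I,q\theta_J)$ is $-2$ if $I$ and $J$ are complementary in $\{3,\dots,m\}$, and zero otherwise. So $\cC'$ and $\cC''$ have non-singular complex Gram matrices.

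Group the $\eta$ into blocks of four according to $(\eta_3,\dots,\eta_m)$. Each $\omega_\eta$ is the square of a unit on $\widetilde Z$, so each block is $\one^4$. Over $Z$, the module $\cC''$ is spanned by the $qf$ for which $f$ is the characteristic function of a block. Such a vector has norm
$$\sum_{\eta_1,\eta_2}\omega_\eta=-2^{4-m}\Big/\prod_{k\ge3}\eta_kz_k,$$
again the square of a unit. Over any commutative ring, a vector $p\in\one^4$ of norm $1$ extends to an orthonormal basis, namely the quaternion products $p,\mathbf ip,\mathbf jp,\mathbf kp$. Hence $\cC''^\perp$ has an orthonormal basis, and so does $\cC'^\perp$.

By (\ref{eq:W}), $\cC'^\perp\cong\cQ\perp\one^r$ with $r=2^{m-1}-\binom{m-2}{n-1}-\binom m{n-1}$. It remains to check that $r\le2r_{n-2}=2^m-\binom mn-2\binom m{n-1}$, that is,
$$\binom{m+1}n-\binom{m-2}{n-1}\le2^{m-1}.$$
For $m=4,6$, this reads $8\le8$ and $29\le32$. For $m\ge8$, we have $\binom{m+1}n\le2^{m-1}$, because $\binom94=126$ and $\binom{2n+3}{n+1}<4\binom{2n+1}n$.
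\end{proof}

\begin{theorem}\label{th:const}
If $m$ is odd, there is a frame on $X$ satisfying (\ref{eq:flat}). If $m$ is even, there is a frame on $\widetilde Z$ satisfying (\ref{eq:flat}).
\end{theorem}
\begin{proof}
For odd $m$, this is Proposition \ref{prop:dec}. For even $m\ge4$, combine it with Lemma \ref{lem:triv}. For $m=2$, the module $\cQ$ is generated by $1$, and $\beta(1,1)=2/R(x)$. So it suffices to adjoin $\sqrt{R(x)}$, as in \cite{GKM}.
\end{proof}

\begin{remark}\rm
In constructing the frames of Theorems \ref{th:Pfaff} and \ref{th:const}, the only non-constant elements of $K$ that we invert are the $i+b+\al_J$ with $i\in\Z$. So they remain frames for all complex parameters with $a-\sum_{k\in I}c_k\notin\Z$ and $b-\sum_{k\in I}c_k\notin\Z$ for every $I\subset\{1,\dots,m\}$.
\end{remark}

\begin{theorem}\label{th:degree}
Let $m$ be even. A frame satisfying (\ref{eq:flat}) exists on some dense open subset of $Y$ if and only if $\cW$ is hyperbolic over $\C(Y)$. In this case, $2^{m/2}$ divides $[\C(Y):\C(X)]$.
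\end{theorem}
\begin{proof}
Put $p=\binom m{n-1}$. By (\ref{eq:W}), $\cW$ and $\cQ\perp\one^p$ are Witt equivalent. If they are hyperbolic over $\C(Y)$, then $\cQ\cong\one^p$ over $\C(Y)$ by Witt cancellation. Proposition \ref{prop:dec} then gives a frame on an open set.

Conversely, suppose that a frame exists. Proposition \ref{prop:dec} gives an isometry $(\cQ\otimes K)\perp C_1\cong C_2$ with $C_1,C_2$ constant. Evaluating at a point of $Y$, we get $C_2\cong\one^p\perp C_1$. By Witt cancellation, $\cQ\perp\one^p$ is hyperbolic as a hermitian form over $\C(Y)(\lm)$. Now an anisotropic quadratic form over $\C(Y)$ stays anisotropic as a hermitian form over $\C(Y)(\lm)$. Indeed, take an isotropic vector polynomial in $\lm$. Its top homogeneous part is isotropic for the quadratic form, and we can specialize $\lm$. Hence $\cQ\perp\one^p$ and $\cW$ are hyperbolic over $\C(Y)$.

For $m=2$, this means that $R(x)$ is a square, so the degree is even. For $m\ge4$, consider the point $z_1=\dots=z_m=1/(m-2)$. There $\ell_\ep$ vanishes exactly when one of $\ep_1,\dots,\ep_m$ is $1$ and the others are $-1$. These $m$ functions $y_1,\dots,y_m$ are local coordinates. They give an embedding of $\C(Z)$ into $\mathcal K=\C((y_1))\cdots((y_m))$. By (\ref{eq:diag}),
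$$\cW\otimes\mathcal K\cong\langle y_1,\dots,y_m,1,\dots,1\rangle.$$
Let $\mathcal K'$ be any field factor of $\C(Y)\otimes_{\C(X)}\mathcal K$. By Springer's theorem \cite[Ch.~VI]{L}, its Witt ring is the group algebra over $\Z/2\Z$ of its group of square classes. So each non-trivial square class of $\mathcal K'$ occurs an even number of times among the $y_k$. The $y_k$ therefore span a space of dimension at most $m/2$ modulo squares of $\mathcal K'$, whereas they are independent modulo squares of $\mathcal K$. By Kummer theory, $2^{m/2}$ divides $[\mathcal K':\mathcal K]$. Now sum over the factors $\mathcal K'$.
\end{proof}

\section{Logarithmic frames}
A frame on $Y$ is \emph{logarithmic} if its connection matrix has at most logarithmic poles on a smooth compactification of $Y$ with normal crossing boundary. This holds if the matrix is $\sum C_i\,d\log g_i$ with constant matrices $C_i$ and units $g_i$. The property is preserved under pull-back. It implies that the poles are at most logarithmic along every prime divisor of a normal model of $Y$.

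In this section $m\ge3$. We compare a logarithmic frame with the frame $\psi^2(e_J)$. Put $\sigma=2b+2$ and $\Delta=\Delta_2=\sigma+\sum\gamma_k\Pi_k$. In the homogeneous coordinates $(z_0:\dots:z_m)$ of $\P^m$, the connection matrix is
$$\Xi=\Xi_2=\sigma\frac{dz_0}{z_0}+\sum_{k=0}^m\gamma_k\Pi_k\frac{dz_k}{z_k}-\sum_\ep\Delta\pi_\ep\frac{d\ell_\ep}{\ell_\ep}.$$
It is linear in $(\sigma,\gamma)$, and $K=\C(\sigma,\gamma)$. Its residue $\rho_B$ along a prime divisor $B\subset\P^m$ is diagonalizable, with the following eigenvalues.
\begin{equation}\label{eq:table}
\begin{array}{|c|c|}\hline
B&\text{eigenvalues of }\rho_B\\\hline
z_k=0\ (k\ge1)&0,\quad2\al_k-1\\
z_0=0&2b+2,\quad2b+2\al_0+1\\
\ell_\ep=0&0,\quad\frac{m-3}2-2b-\al_0-\dots-\al_m\\
\text{any other}&0\\\hline
\end{array}
\end{equation}
Let $y$ be a rational function with a simple zero along $B$, and put $\Xi_B=(\Xi-\rho_B\,d\log y)|_B$. By integrability, $\Xi_B$ preserves each eigenspace $U$ of $\rho_B$. A change of $y$ alters it on $U$ only by a scalar form. If $\dim U>1$, then $U$ is independent of the parameters.

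\begin{lemma}\label{lem:irr1}
For general complex $(\sigma,\gamma)$, no non-zero proper subspace of $U$ is invariant under $\Xi_B$.
\end{lemma}
\begin{proof}
We may assume that $\dim U>1$. The condition is Zariski open, so one value of $(\sigma,\gamma)$ suffices. Let $\eta^k$ be $\eta$ with its $k$-th sign reversed, taken modulo an overall sign. If $B$ is a hyperplane, an invariant subspace is preserved by the residues of $\Xi_B$. Up to scalars, these are the sums of the residues of $\Xi$ over the classes of linear forms which become proportional on $B$.

\emph{Case 1: $B=\{z_k=0\}$.} The residues $\gamma_l\Pi_l$ with $l\ne k$ generate all diagonal matrices on $U$ in the basis $e_J$. The residue $-\Delta(\pi_\eta+\pi_{\eta^k})$ has no zero entry on $U$. So there is no invariant subspace.

\emph{Case 2: $B=\{\sum d_lz_l=0\}$ is a hyperplane meeting $Z$.} The $d_l^2$ are not all equal, and at least two of them are non-zero. If $z_k$ is proportional on $B$ to some $\ell_\eta$, then the $d_l^2$ with $l\ne k$ are all equal. This happens for at most one $k$. For every other $l$, the class of $z_l$ gives the residue $\gamma_l\Pi_l$ or $\gamma_l\Pi_l+\gamma_{l'}\Pi_{l'}$, and $\Pi_l$ is a polynomial in it. Any $m$ of the $\Pi_l$ generate all diagonal matrices.

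If $\ell_\eta$ is not alone in its class, then the numbers $d_l\eta_l$ take at most two values. We can choose $\eta$ so that they take at least three. This is clear if the $d_l^2$ take three values. Otherwise some non-zero $d_l^2$ is repeated, and we make the two corresponding numbers opposite. Then $-\Delta\pi_\eta$ is a residue with no zero entry, and we conclude as in Case 1.

\emph{Case 3: $B=\{\ell_\ep=0\}$, or $B$ is not a hyperplane.} The space $U$ has the basis $\xi_\eta$, where $\eta=\ep$ is omitted if $B=\{\ell_\ep=0\}$. The ratios of the corresponding $\ell_\eta$ are non-constant on $B$, since any three of the forms $\ell_\eta$ are linearly independent. Put $\sigma=1$ and $\gamma_k=s$, and write $\Xi_B=\Xi^0+s\Xi^1$ on $U$. Then $\Xi^0$ is diagonal, with the distinct entries $-d\log(\ell_\eta/z_0)$. Since $\Pi_k\xi_\eta=(\xi_\eta-\xi_{\eta^k})/2$, the $(\eta^k,\eta)$-entry of $\Xi^1$ is $\frac12d\log g$, where $g=\ell_\eta/z_k$.

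Evaluating $\Xi_B$ on a general tangent vector, we get a matrix with simple eigenvalues for small $s$. Its eigenvectors $\xi_\eta(s)=\xi_\eta+O(s)$ are holomorphic in $s$, and every invariant subspace is spanned by some of them. In this basis, the $(\eta^k,\eta)$-entry of $\Xi_B$ is
$$s\Big(\frac12d\log g+\mathrm{const}\cdot d\log\frac{g-2\eta_k}g\Big)+O(s^2).$$
Here $(g-2\eta_k)/g=\pm\ell_{\eta^k}/\ell_\eta$ is non-constant on $B$, and so is $g$. Hence this entry is non-zero for small $s\ne0$. The graph with the edges $\{\eta,\eta^k\}$ contains the $m$-cube as a spanning subgraph, so it stays connected when one vertex is omitted. Thus there is no invariant subspace.
\end{proof}

\begin{lemma}\label{lem:irr2}
For every finite extension $\C(B')$ of $\C(B)$, the connection $d+\Xi_B$ on $U\otimes\C(B')(\sigma,\gamma)$ is irreducible.
\end{lemma}
\begin{proof}
Suppose that there is a non-zero proper subconnection. Restrict the parameters to a general line $s(\sigma^\circ,\gamma^\circ)$. We obtain a subconnection of $d+s\Xi^\circ$ over $\C(B')(s)$, where $\Xi^\circ$ is the value of $\Xi_B$ at $(\sigma^\circ,\gamma^\circ)$. Its limit at $s=0$ in the Grassmannian is stable under $d$. So this limit is spanned by a constant subspace $U_0$.

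Choose a constant complement $U_1$, and write the subconnection as the graph of $sG+O(s^2):U_0\to U_1$. To first order, its invariance gives $dG+\Xi^\circ_{10}=0$, where $\Xi^\circ_{10}$ is the block from $U_0$ to $U_1$. The entries of $\Xi^\circ$ are linear combinations of logarithmic differentials. The differential of a non-constant algebraic function has a pole of order at least $2$. Hence $\Xi^\circ_{10}=0$, which contradicts Lemma \ref{lem:irr1}.
\end{proof}

\begin{theorem}\label{th:nogo}
Let $m\ge3$, and let $Y\to X$ be any \'etale map, not necessarily finite or surjective. No logarithmic frame on $Y$ satisfies (\ref{eq:flat}).
\end{theorem}
\begin{proof}
Suppose that $(\f_i)$ is such a frame. After a pull-back, we may assume that $Y$ maps to $Z$. Let $\bar Y$ be the normalization of $\P^m$ in $\C(Y)$. Let $B'\subset\bar Y$ be a prime divisor lying over $B\subset\P^m$, with ramification index $e$. The completed local ring of $\bar Y_K$ at $B'$ is $K(B')[[\varpi]]$, and we may take $y/\varpi^e\in\C(B')$. Let $E$ and $E_\psi$ be the lattices over this ring spanned by the $\f_i$ and by the $\psi^2(e_J)$. We first determine $E$.

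The eigenvalues $\nu_U$ of $\rho_B$ do not differ by non-zero integers. Hence a formal gauge transformation along $B$, congruent to the identity modulo $y$, brings the connection to the form $d+\rho_B\,d\log y+\Xi_B$. It gives a decomposition
$$E_\psi=\bigoplus_UE_U,\qquad E_U\cong U\otimes K(B')[[\varpi]],$$
where $E_U$ is spanned by vectors congruent modulo $yE_\psi$ to those of $\psi^2(U)$. The covariant derivative along $\varpi\pa_\varpi$ acts on $\varpi^iU\otimes K(B')$ by the scalar $i+e\nu_U$, and these scalars are distinct. Since $(\f_i)$ is logarithmic, $E$ is stable under this derivative and under the derivatives along $B'$. So $E$ is the completed sum of its intersections with the spaces $\varpi^iU\otimes K(B')$. By Lemma \ref{lem:irr2}, each intersection is zero or the whole space. Thus
$$E=\bigoplus_U\varpi^{n_U}E_U\qquad(n_U\in\Z).$$

The residue of the connection in the frame $(\f_i)$ has the eigenvalues $e\nu_U+n_U$. The form $h$ is horizontal, and its Gram matrix is constant and invertible. So this set of eigenvalues is stable under $\nu\mapsto-\nu^\vee$. This map preserves the linear part in $\lm$ and changes the sign of the constant term. By (\ref{eq:table}), different eigenspaces $U$ have different linear parts. Hence the constant terms vanish, that is,
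$$n_U=-e\,\nu_U|_{\lm=0}.$$

Now consider the non-zero class $T=\psi^2(e_\emptyset)$. We claim that $T$ and $x_1T$ lie in $E$.
\begin{itemize}
\item Suppose that $B$ is not a coordinate hyperplane. Then $n_U\le0$ by (\ref{eq:table}), because $m\ge3$. So $E\supset E_\psi$, and $x_1$ is regular along $B$.
\item Suppose that $B=\{z_k=0\}$. Let $E_0$ and $E_1$ be the summands for $\Pi_k=0$ and $\Pi_k=1$. Since $\Pi_ke_\emptyset=0$, we have $T\in E_0\oplus yE_1$. For $k\ge1$, this lattice is $E$, and $x_1$ is regular along $B$. For $k=0$, we have $E=y^{-2}(E_0\oplus yE_1)$, and $x_1=z_1^2/z_0^2$ has a pole of order $2$.
\end{itemize}
This proves the claim for every $B'$. So the coordinates of $T$ and $x_1T$ in the frame $(\f_i)$ have no poles on the normal projective variety $\bar Y_K$, and they belong to $K$. Since $T\ne0$, it follows that $x_1\in K$, a contradiction.
\end{proof}

\begin{remark}\rm
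For $m=2$, the constant $(m-3)/2$ in (\ref{eq:table}) is negative, and $T$ must be multiplied by $\sqrt{R(x)}$ to lie in $E$. Up to a constant, this product is the fourth element of the frame in \cite{GKM}.
\end{remark}

\end{document}
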